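\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newenvironment{pf}[1][Proof]
 {\par\smallskip\noindent{\bf #1:}\ \ignorespaces}
 {\hfill$\Box$\par\medskip}

\begin{document}

\title[Binary words and the finite zeta-star correspondence]
{Binary words and the injectivity of the finite zeta-star correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiple star harmonic sums, of finite or infinite depth, extend
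holomorphically in their upper limit $s$. Jiangtao Li proved that these
extensions separate the indices when $\mathrm{Re}(s)>1$: the difference
attached to an ordered pair, possibly after division by $s$, stays in the
right half-plane. We give a short, self-contained proof of this theorem.
One integral over binary words treats finite and infinite indices together.
The key step, a form of Li's summation principle, is deduced from the
maximum principle and a convexity argument, with no expansion into Herglotz
kernels. We also recover the real correspondence onto $(1,s]$ and show that,
for complex $s$, the values fill a simple arc from $1$ to $s$.
\end{abstract}

\subjclass[2020]{11M32, 30C45}
\keywords{Multiple zeta-star values, Kawashima functions, maximum principle}

\maketitle

\section{Introduction}

For positive integers $k_1,\ldots,k_r$ with $k_1\geq2$, the number
\[
 \zeta^\star(k_1,\ldots,k_r)
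 =\sum_{m_1\geq\cdots\geq m_r\geq1}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
is a multiple zeta-star value of depth $r$. Put
\[
 \widehat{\mathcal T}=(\mathbb Z^+)^\infty,\qquad
 \mathcal T=\{\bk\in\widehat{\mathcal T}\mid k_1\geq2,\
 \bk\neq(2,1,1,\ldots)\}.
\]
Li \cite{lit} and, independently, Hirose, Murahara and Onozuka \cite{hmo}
showed that
\[
 \eta(\bk)=\lim_{r\to\infty}\zeta^\star(k_1,\ldots,k_r)
\]
is a bijection from $\mathcal T$ onto $(1,+\infty)$. It is known as the
zeta-star correspondence.

In \cite{lid}, Li introduced a complex parameter into this correspondence.
For arbitrary $k_1,\ldots,k_r\in\mathbb Z^+$, let
\[
 G_M^\star(s;k_1,\ldots,k_r)
 =\sum_{M\geq m_1\geq\cdots\geq m_r\geq1}
 \frac1{(m_1+s)^{k_1}\cdots(m_r+s)^{k_r}}.
\]
Its value at $s=0$ is the multiple star harmonic sum
$H_M^\star(k_1,\ldots,k_r)$. Starting from $H_s^\star(\varnothing)=1$, Li
interpolates these sums by the recursion
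\begin{equation}\label{def}
 H_s^\star(\bk)=\lim_{M\to\infty}\Bigl(H_M^\star(\bk)
 -\sum_{j=1}^rG_M^\star(s;k_1,\ldots,k_j)\,
 H_s^\star(k_{j+1},\ldots,k_r)\Bigr),
\end{equation}
where $\bk=(k_1,\ldots,k_r)$. Up to reversal of the index, the resulting
functions are those of Kawashima \cite{kaw,yam}. Their basic properties are
as follows.

\begin{Thm}\label{basic}
$(i)$ The limit \eqref{def} exists and is holomorphic for $\Rea s>0$.
At $s=n\in\mathbb Z^+$ it equals the harmonic sum $H_n^\star(\bk)$.\\
$(ii)$ For $\bk\in\widehat{\mathcal T}$ and $\Rea s>0$, the limit
\[
 \mathfrak h_s(\bk)=\lim_{r\to\infty}H_s^\star(k_1,\ldots,k_r)
\]
exists, uniformly in $\bk$ and locally uniformly in $s$.\\
$(iii)$ For $\bk\in\mathcal T$, one has $\mathfrak h_s(\bk)\to\eta(\bk)$ as
$\Rea s\to+\infty$, uniformly in $\Ima s\in\mathbb R$.
\end{Thm}

This is contained in \cite[Theorems 1.2 and 1.4]{lid}, except that $\Ima s$
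is kept bounded there in $(iii)$. Li calls $\mathfrak h_s$ the finite
zeta-star correspondence.

Does the value at one complex point $s$ determine the index? Write
$\bk\succ\bl$ if $\bl$ is a proper prefix of $\bk$ (possibly empty), or if
$k_i<l_i$ at the first position where the two indices differ. To shorten the
statements, we write $\mathfrak h_s(\bk)=H_s^\star(\bk)$ for finite $\bk$ as
well. The purpose of this paper is to give a simpler proof of the following
theorem of Li \cite[Theorems 1.5, 5.2 and 5.3]{lid}.

\begin{Thm}\label{main}
Let $\bk\succ\bl$ be two finite indices or two infinite indices. Then there
is an $\epsilon\in\{0,1\}$ such that
\[
 \Rea\frac{\mathfrak h_s(\bk)-\mathfrak h_s(\bl)}{s^\epsilon}>0
 \qquad\text{for all }\Rea s>1.
\]
One can determine $\epsilon$ from the common prefix and, if they exist, the
first unequal entries. In particular, for each $s$ with $\Rea s>1$, the map
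$H_s^\star$ is injective on finite indices and $\mathfrak h_s$ is injective
on $\widehat{\mathcal T}$.
\end{Thm}

The proof also describes the set of values. For a finite or infinite index,
put $\beta(\bk)=\sum_j2^{-(k_1+\cdots+k_j)}$.

\begin{Thm}\label{arc}
For $\Rea s>1$ there is a continuous injective map
$\gamma_s:[0,1]\to\mathbb C$ such that $\gamma_s(0)=1$, $\gamma_s(1)=s$ and
$\mathfrak h_s(\bk)=\gamma_s(\beta(\bk))$ for every index $\bk$. For real
$s>1$, it follows that $\mathfrak h_s$ maps $\widehat{\mathcal T}$
bijectively onto $(1,s]$.
\end{Thm}

The last assertion is \cite[Theorems 1.1 and 1.4, $(ii)$]{lid}.

We keep Li's strategy for Theorem \ref{main}. It is an induction through the
common prefix, driven by a summation principle for functions $\phi$ with
$\Rea(s^p\phi)>0$, which has the two cases $p\leq2$ and $p\geq3$. The
difficulty lies in this principle. In \cite[Section 6]{lid} it is proved
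first for individual Herglotz kernels and then by superposition. For $p\leq2$
this requires a triple convolution, a mixture of sinc functions, sign
estimates for explicit oscillatory integrals, and an Abel limit. None of these
steps, nor the Herglotz representation, is needed here. We use two
observations instead.

First, for $p=0,1,2$ the primitives $s$, $\log s$, $-1/s$ of $s^{-p}$ map the
half-plane $\Rea s>1$ onto convex domains. This forces a primitive of $\phi$
to have positive imaginary part above the real axis. The indefinite sum of
$\phi$ is an average of that primitive and inherits the property. Secondly,
the maximum principle turns positivity of an imaginary part into the required
positivity of a real part. The same lemma, applied to another function,
provides the basic inequality for $p\geq3$.

The preparation is shorter too. A single integral defines all the functions at
once, so the proof needs no divided differences, no logarithmic growth
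estimates, and no separate argument for infinite indices.

\begin{rem}
The trigonometric estimate that ends the proof of Lemma \ref{peak} is Li's
\cite[Lemma 6.1]{lid}, in condensed form. The convexity argument is the one
behind Kaplan's univalence criterion \cite{kap}. Formula \eqref{norlund} is a
form of the classical integral for the principal solution of a difference
equation \cite{nor}; its density also occurs as a convolution factor in
\cite[Lemma 6.2]{lid}.
\end{rem}

\begin{rem}
The integral of Section \ref{words} is a variant of the cube integral for
$\zeta^\star$ in \cite[Theorem 1.1]{lit}, which is attributed there to Zlobin.
The same measures appear as moment measures in \cite[Section 3]{lip}, the
two random affine maps that generate them are familiar from \cite{df}, and
binary coordinates for indices are used in \cite{hmo}. We prove everything
that we need about them.
\end{rem}

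\section{Analytic continuation through binary words}\label{words}

In this section we attach a holomorphic function to every binary word and
prove Theorem \ref{basic}. We use the notation
\[
 \Pi_a=\{s\mid\Rea s>a\},\qquad Q_a=\{s\in\Pi_a\mid\Ima s>0\},
\]
and the convention $0^s=0$ for $s\in\Pi_0$.

Let $\mathcal M$ be the real vector space of the functions
\[
 \phi(s)=\int_{[0,1]}t^{s-1}\dd\mu(t),\qquad s\in\Pi_1,
\]
where $\mu$ is a finite signed measure. Such a function is bounded,
holomorphic, and real on the real axis. The kernel
\[
 \kappa_s(t)=\frac{t-t^s}{1-t}\quad(0\leq t<1),\qquad \kappa_s(1)=s-1,
\]
is continuous on $\Pi_0\times[0,1]$ and holomorphic in $s$. Hence
\[
 S\phi(s)=\int_{[0,1]}\kappa_s(t)\dd\mu(t)
\]
is holomorphic on $\Pi_0$. It is an indefinite sum of $\phi$:
\begin{equation}\label{diff}
 S\phi(1)=0,\qquad S\phi(s+1)-S\phi(s)=\phi(s+1).
\end{equation}
Integrate the identity
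$(1-t^N)\kappa_s(t)=\sum_{n=2}^{N+1}(t^{n-1}-t^{n+s-2})$ and let
$N\to\infty$. Since $\mu(\{1\})=\lim_n\phi(n)$, bounded convergence gives
\begin{equation}\label{series}
 S\phi(s)=(s-1)\lim_{n\to\infty}\phi(n)
 +\sum_{n=2}^\infty\bigl(\phi(n)-\phi(n+s-1)\bigr).
\end{equation}
In particular, $S\phi$ depends only on $\phi$, and $S$ is linear.

Let $U_1,U_2,\ldots$ be independent random variables, uniform on $(0,1)$. For
a word $w=w_1w_2\cdots\in\{0,1\}^\infty$, put
\[
 T_w=\sum_{j\geq1}w_jL_j,\qquad L_j=U_1\cdots U_{j-1}(1-U_j).
\]
Almost surely $U_1\cdots U_n\to0$, so that $\sum_{j>n}L_j=U_1\cdots U_n$ for
$n\geq0$. Thus $T_{0^\infty}=0$, $T_{1^\infty}=1$, and $0<T_w<1$ for all other
words. Define
\[
 F_w(s)=\E\,T_w^{s-1}\in\mathcal M,\qquad
 Z_w(s)=1+SF_w(s)=\E\,\frac{1-T_w^s}{1-T_w},
\]
the last quotient being $s$ when $T_w=1$. We have $T_{0w}=U_1T'$ and
$T_{1w}=1-U_1+U_1T'$, where $T'$ is a copy of $T_w$ independent of $U_1$.
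Integration over $U_1$ gives the two rules
\begin{equation}\label{rules}
 F_{0w}(s)=\frac{F_w(s)}s,\qquad F_{1w}(s)=\frac{1+SF_w(s)}s
 \qquad(s\in\Pi_1).
\end{equation}
Let $\Omega\subset\Pi_0$ be compact, and let $\omega$ be a bounded modulus of
continuity common to the functions $\kappa_s$, $s\in\Omega$. If $w$ and $w'$
share their first $n$ letters, then
\begin{equation}\label{cont}
 \sup_{s\in\Omega}|Z_w(s)-Z_{w'}(s)|\leq\E\,\omega(U_1\cdots U_n),
\end{equation}
and the right-hand side tends to $0$ as $n\to\infty$.

To an index $\bk$ we attach the word
\[
 w(\bk)=0^{k_1-1}1\,0^{k_2-1}1\cdots,
\]
completed by $0^\infty$ if $\bk$ is finite, and we write $Z_\bk=Z_{w(\bk)}$.
The next proof shows that
\begin{equation}\label{ident}
 \mathfrak h_s(\bk)=Z_\bk(s)\qquad(s\in\Pi_0)
\end{equation}
for every finite or infinite index.

\begin{pf}[Proof of Theorem \ref{basic}]
$(i)$ Clearly $Z_\varnothing=1$. For $\bk=(k_1,\ldots,k_r)$, the rules
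\eqref{rules} give $F_{w(\bk)}(s)=s^{-k_1}Z_{k_2,\ldots,k_r}(s)$. By
\eqref{diff},
\[
 Z_\bk(1)=1,\qquad
 Z_\bk(s+M)=Z_\bk(s)+\sum_{m=1}^M\frac{Z_{k_2,\ldots,k_r}(s+m)}{(s+m)^{k_1}}.
\]
Induction on $r$ now yields $Z_\bk(M)=H_M^\star(\bk)$ and
\[
 Z_\bk(s+M)=Z_\bk(s)
 +\sum_{j=1}^rG_M^\star(s;k_1,\ldots,k_j)\,Z_{k_{j+1},\ldots,k_r}(s).
\]
Moreover $T=T_{w(\bk)}<1$, so
\[
 Z_\bk(s+M)-Z_\bk(M)=\E\Bigl(T^M\,\frac{1-T^s}{1-T}\Bigr)\longrightarrow0
 \qquad(M\to\infty).
\]
Therefore the functions $Z_\bk$ satisfy the recursion \eqref{def}. This proves
$(i)$, and \eqref{ident} for finite indices.

$(ii)$ The words $w(\bk)$ and $w(k_1,\ldots,k_r)$ share their first $r$
letters. So \eqref{cont} proves $(ii)$, and \eqref{ident} for infinite
indices.

$(iii)$ Put $T=T_{w(\bk)}$. The sum $H_n^\star(k_1,\ldots,k_r)$ is
nondecreasing in $n$ and in $r$, whence
$\eta(\bk)=\lim_nZ_\bk(n)=\E\,(1-T)^{-1}$ by monotone convergence. This is
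finite: $w(\bk)$ has a zero in position $1$ and in some position $j\geq2$, so
$1-T\geq2\sqrt{L_1L_j}$, and $(L_1L_j)^{-1/2}$ is integrable. By dominated
convergence,
\[
 |\eta(\bk)-\mathfrak h_s(\bk)|\leq\E\,\frac{T^{\Rea s}}{1-T}\longrightarrow0
\]
as $\Rea s\to+\infty$.
\end{pf}

\begin{rem}
We shall not use the divided-difference formula of \cite[Theorem 1.2]{lid},
but it follows quickly. Let $X_j=x_1\cdots x_{k_1+\cdots+k_j}$, and let $I(s)$
be the integral of $[1,X_1,\ldots,X_r]t^{s+r-1}$ over the unit cube. By the
Hermite--Genocchi formula \cite{boo}, this divided difference is
$(s)_r=s(s+1)\cdots(s+r-1)$ times the integral of $V^{s-1}$ over the standard
simplex, where $V=u_0+\sum_ju_jX_j\in[u_0,1]$. Also $|Z_\bk(s)|\leq|s|$ on
$\Pi_1$ by \eqref{rules}. So $(I-Z_\bk)/(s)_r$ is holomorphic on $\Pi_0$ and
bounded on $\Pi_1$. At $s=n\in\mathbb Z^+$ the divided difference is the sum
of all monomials in $X_1,\ldots,X_r$ of degree less than $n$, which integrates
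to $H_n^\star(\bk)$. The zeros $2,3,\ldots$ violate the Blaschke condition in
$\Pi_1$, and hence $I(s)=H_s^\star(\bk)$ on $\Pi_0$.
\end{rem}

\section{Separation of binary words}

In this section we deduce Theorems \ref{main} and \ref{arc} from the following
version of Li's summation principle \cite[Lemma 5.1]{lid}, which is proved in
Section \ref{sumproof}. For an integer $p\geq0$, put
\[
 \mathcal P_p=\{\phi\in\mathcal M\mid\Rea\bigl(s^p\phi(s)\bigr)>0
 \text{ on }\Pi_1\}.
\]

\begin{lem}\label{sum}
Let $\phi\in\mathcal P_p$ and $s\in\Pi_1$.\\
$(i)$ If $p\leq2$, then $\Rea\bigl(S\phi(s)/s\bigr)>0$.\\
$(ii)$ If $p\geq3$, then $\Rea S\phi(s)>0$.
\end{lem}

\begin{prop}\label{sep}
Let $w=u1v$ and $w'=u0v'$, where $u$ is a finite word. If
$(v,v')=(0^\infty,1^\infty)$, then $Z_w=Z_{w'}$. In every other case
\[
 \Rea\frac{Z_w(s)-Z_{w'}(s)}{s^\epsilon}>0\qquad(s\in\Pi_1),
\]
where $\epsilon\in\{0,1\}$ depends only on $u$.
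\end{prop}

\begin{pf}
By \eqref{rules},
\begin{equation}\label{start}
 s\bigl(F_{1v}(s)-F_{0v'}(s)\bigr)
 =\E\,\kappa_s(T_v)+\E\bigl(1-T_{v'}^{s-1}\bigr).
\end{equation}
For $s\in\Pi_1$ we have $\Rea\kappa_s(t)>0$ on $(0,1]$ and
$\Rea(1-t^{s-1})>0$ on $[0,1)$, and each function vanishes at the omitted
endpoint. So $F_{1v}-F_{0v'}$ is zero if $(v,v')=(0^\infty,1^\infty)$, and
belongs to $\mathcal P_1$ otherwise.

Now let $\phi=F_x-F_y$ for two words $x,y$. Prepending $0$ to both words
replaces $\phi$ by $\phi/s$, and prepending $1$ replaces it by $S\phi/s$. A
zero difference stays zero. By Lemma \ref{sum}, a difference in
$\mathcal P_p$ moves as follows:
\[
 \text{letter }0:\ \ \mathcal P_p\to\mathcal P_{p+1},\qquad\quad
 \text{letter }1:\ \ \mathcal P_p\to
 \begin{cases}\mathcal P_0,&p\leq2,\\ \mathcal P_1,&p\geq3.\end{cases}
\]
Prepend the letters of $1u$, from right to left. The last one is $1$, so
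$(Z_w-Z_{w'})/s=F_{1w}-F_{1w'}$ lies in $\mathcal P_{1-\epsilon}$, with
$\epsilon\in\{0,1\}$ determined by $u$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Suppose that the indices first differ at position $i$, with $k_i<l_i$. Then
$w(\bk)=u1v$ and $w(\bl)=u0v'$, where $u$ depends only on $k_1,\ldots,k_i$.
For finite indices $v'\neq1^\infty$, and for infinite indices
$v\neq0^\infty$. So Proposition \ref{sep} and \eqref{ident} give the assertion.

Suppose next that $\bl$ is a proper prefix of $\bk$. If $\bl$ is empty, the
difference is $\E\,\kappa_s(T_{w(\bk)})$ and we take $\epsilon=0$. Otherwise
$w(\bl)=u10^\infty$ and $w(\bk)=u1v$, where $v\neq0^\infty$ and $u$ depends
only on $\bl$. The first part of Proposition \ref{sep} lets us replace
$w(\bl)$ by $u01^\infty$, and then the second part applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{arc}]
By Proposition \ref{sep}, $Z_w(s)=Z_{w'}(s)$ exactly when $w$ and $w'$ are
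binary expansions of the same number. By \eqref{cont}, $w\mapsto Z_w(s)$ is
continuous on the compact space $\{0,1\}^\infty$. It therefore induces a
continuous injection $\gamma_s$ on the quotient $[0,1]$, with endpoints
$Z_{0^\infty}(s)=1$ and $Z_{1^\infty}(s)=s$. The word $w(\bk)$ is a binary
expansion of $\beta(\bk)$, and $\beta$ is a bijection from
$\widehat{\mathcal T}$ onto $(0,1]$. For real $s$ the map $\gamma_s$ is real,
hence an increasing bijection onto $[1,s]$.
\end{pf}

\section{Proof of the summation lemma}\label{sumproof}

In this section we prove Lemma \ref{sum}. We use the maximum principle in
Lindel\"of's form \cite[Chapter I, Lemma 1.1]{gm}: if a bounded harmonic
function on a quadrant or a half-plane has $\limsup\leq0$ at all but finitely
many boundary points, then it is nowhere positive. No condition at infinity is
needed.

Part $(i)$ of the next lemma is Brune's inequality \cite{bru}. Part $(ii)$
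comes from the fact that complete Bernstein functions preserve sectors
\cite[Chapter 6]{ssv}, read in the variable $s(s-1)$. Both have direct proofs.

\begin{lem}\label{angle}
Let $f$ and $g$ be holomorphic on $\Pi_{1/2}$ and real on the real axis.\\
$(i)$ If $\Rea g>0$, then $\arg g(s)\leq\arg(2s-1)$ on $Q_{1/2}$.\\
$(ii)$ If $f\not\equiv0$, $f(1)=0$ and $\Ima f\geq0$ on $Q_{1/2}$, then
$\Rea\bigl(f(s)/s\bigr)>0$ on $\Pi_1$.
\end{lem}

\begin{pf}
$(i)$ Both arguments are bounded harmonic functions on $Q_{1/2}$ and vanish on
its horizontal side. On the vertical side $\arg(2s-1)=\pi/2$, while
$\arg g<\pi/2$ throughout. Apply the maximum principle.

$(ii)$ Since $f$ is an open map, $0<\arg f<\pi$ on $Q_{1/2}$. On the real axis
$f'(x)=\lim_{y\downarrow0}\Ima f(x+iy)/y\geq0$. As $f$ is analytic and
nonconstant, it follows that $f>0$ on $(1,+\infty)$, so $\arg f$ tends to $0$
there. On the remaining parts of the boundary, namely the interval $(1/2,1)$
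and the vertical side, $\arg s+\arg(s-1)=\pi$. The maximum principle gives
\[
 0<\arg f(s)\leq\arg s+\arg(s-1)\qquad(s\in Q_{1/2}).
\]
On $Q_1$ both $\arg s$ and $\arg(s-1)$ are less than $\pi/2$, so
$|\arg f(s)-\arg s|<\pi/2$. Real $s>1$ have already been treated, and
conjugation covers $\Ima s<0$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{sum}, $(i)$]
Since $S\phi(1)=0$, it suffices by Lemma \ref{angle}, $(ii)$, to show that
$\Ima S\phi>0$ on $Q_{1/2}$.

We first consider the primitive $\Phi(s)=\int_2^s\phi(z)\dd z$ on $\Pi_1$. For
$p=0,1,2$, let $\chi(s)$ be $s$, $\log s$, $-1/s$ respectively. Then $\chi$
maps $\Pi_1$ conformally onto a convex domain: a half-plane, the region
$\{x+iy\mid|y|<\pi/2,\ x>-\log\cos y\}$, or a disc. As $\chi'(s)=s^{-p}$, the
derivative of $\Phi\circ\chi^{-1}$ has positive real part. Hence the imaginary
part of $\Phi\circ\chi^{-1}$ increases strictly along upward vertical
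segments. For $s\in Q_1$, the segment from $\chi(\bar s)$ to $\chi(s)$ is of
this kind and lies in $\chi(\Pi_1)$. Since
$\Phi(\bar s)=\overline{\Phi(s)}$, we obtain
\begin{equation}\label{primitive}
 \Ima\Phi(s)>0\qquad(s\in Q_1).
\end{equation}

To pass from $\Phi$ to $S\phi$, recall the standard Fourier integral
\[
 \int_{\mathbb R}e^{ix\tau}\rho(\tau)\dd\tau=\frac{x}{2\sinh(x/2)},
 \qquad\rho(\tau)=\frac{\pi}{2\cosh^2\pi\tau}.
\]
With $x=\log t$ it gives, for $s\in\Pi_{1/2}$,
\[
 \frac{\partial\kappa_s(t)}{\partial s}=\frac{t^s\log t}{t-1}
 =\int_{\mathbb R}t^{s-1/2+i\tau}\rho(\tau)\dd\tau,
\]
and the outer terms also agree at $t=0,1$. Integrate against the measure $\mu$
of $\phi$. Because $|t^{s-1/2+i\tau}|\leq1$, Fubini's theorem gives
$(S\phi)'(s)=\int_{\mathbb R}\phi(s+\frac12+i\tau)\rho(\tau)\dd\tau$. Since
$\Phi'=\phi$ is bounded, it follows that
\begin{equation}\label{norlund}
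 S\phi(s)=c+\int_{\mathbb R}\Phi\bigl(s+\tfrac12+i\tau\bigr)\rho(\tau)\dd\tau
 \qquad(s\in\Pi_{1/2}).
\end{equation}
The constant $c$ is real, as one sees by taking $s$ real. Now $\Ima\Phi$ is
odd on vertical lines, so for $\sigma>1/2$ and $y>0$,
\[
 \Ima S\phi(\sigma+iy)=\int_0^\infty
 \Ima\Phi\bigl(\sigma+\tfrac12+i\tau\bigr)
 \bigl(\rho(\tau-y)-\rho(\tau+y)\bigr)\dd\tau.
\]
The first factor is positive by \eqref{primitive}. The second is positive
because $\rho$ is even and strictly decreasing on $[0,+\infty)$.
\end{pf}

For $p\geq3$ we show that each term of the series in \eqref{series} has
positive real part.

\begin{lem}\label{peak}
Let $\phi\in\mathcal P_p$ with $p\geq3$, and let $n\geq2$. Then
$\Rea\phi<\phi(n)$ on $\Pi_n$.
\end{lem}

\begin{pf}
The function $\phi$ is bounded, and it is nonconstant because $\Rea(s^p)$
changes sign on $\Pi_1$. Also $\phi(n)>0$. By the maximum principle and
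conjugation, it is enough to prove that
\[
 A=\frac{\phi(ns)}{\phi(n)}\quad\text{satisfies}\quad\Rea A\leq1
 \qquad(s=1+iy,\ y>0).
\]

Since $n\geq2$, the function $g(s)=s^p\phi(ns)/\phi(n)$ has positive real part
on $\Pi_{1/2}$, and $g(1)=1$. By Lemma \ref{angle}, $(i)$, the function
\[
 f(s)=\frac{2s-1}{g(s)}-1
\]
satisfies $\Ima f\geq0$ on $Q_{1/2}$, and $f(1)=0$. Lemma \ref{angle}, $(ii)$,
and continuity give $\Rea(\bar sf(s))\geq0$ at $s=1+iy$; this is trivial if
$f\equiv0$. In other words,
\[
 \Rea\frac BA\geq1,\qquad\text{where }B=\frac{(2s-1)\bar s}{s^p}.
\]
Thus $A$ lies in the closed disc with diameter $[0,B]$. Put $\theta=\arg s$ and
$2\alpha=(p+1)\theta-\arg(2s-1)$, so that $B=|B|e^{-2i\alpha}$. Then
\[
 \Rea A\leq\tfrac12\bigl(|B|+\Rea B\bigr)=|B|\cos^2\alpha.
\]

From $|2s-1|^2=1+4y^2\leq\min\{|s|^8,4|s|^2\}$ we get
\[
 |B|\leq\min\{|s|^{5-p},\,2|s|^{2-p}\}.
\]
If $p\geq5$ or $|s|\geq2$, then $|B|\leq1$ and we are done. Otherwise
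$p\in\{3,4\}$, and $\theta<\pi/3$ because $\cos\theta=1/|s|$. Since
$\theta<\arg(2s-1)<2\theta$, we then have $\theta<\alpha<2\theta<\pi-\theta$.
So $\cos^2\alpha\leq\cos^2\theta=|s|^{-2}$, whereas $|B|\leq|s|^2$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{sum}, $(ii)$]
Let $s\in\Pi_1$. In \eqref{series} we have $\lim_n\phi(n)\geq0$, and
$\Rea\bigl(\phi(n)-\phi(n+s-1)\bigr)>0$ for every $n\geq2$ by Lemma
\ref{peak}. Hence $\Rea S\phi(s)>0$.
\end{pf}

\end{document}
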